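\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spn}[1]{\langle#1\rangle}
\newcommand{\dir}[1]{\overrightarrow{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
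\newcommand{\spe}{\operatorname{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The cohomology ring of a subspace arrangement]{The motivic cohomology ring of the complement of a subspace arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cup product on the complement of an arbitrary affine subspace arrangement, over any field and for any motivic ring spectrum. The structure constants are explicit Milnor--Witt symbols.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $V=\A^N_k$. Let $\mc{A}$ be a finite set of non-empty proper affine subspaces of $V$ which contains every non-empty intersection of its members. We put $\mc{A}^+=\mc{A}\cup\{V\}$ and $X=V-\bigcup_{A\in\mc{A}}A$, and write $c_A$ for the codimension of $A$. Our subject is the cohomology ring of $X$.

The singular and the geometric \'etale cohomology of $X$ split into combinatorial summands indexed by $\mc{A}^+$ \cite{GM,ZZ,BE,DGM}. For $k=\mathbb{C}$ the cup product was computed by Deligne, Goresky and MacPherson \cite{DGM} and by de Longueville and Schultz \cite{LS}, after Yuzvinsky's work with rational coefficients \cite{Yu}. The product of the summands for $A$ and $B$ is zero unless $A$ and $B$ meet transversally, and then it is given by intersecting chains of subspaces. We call this the \emph{combinatorial formula}.

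Chatzistamatiou \cite{C2} decomposed the motive of $X$ and deduced the combinatorial formula for \'etale cohomology with finite coefficients over an algebraically closed field. The product in integral motivic cohomology, or in \'etale cohomology over other fields, is not determined there. For \emph{hyperplane} arrangements over perfect fields there are presentations of the motivic cohomology ring \cite{C1} and, in characteristic $\neq2$, of the Milnor--Witt motivic cohomology ring \cite{Pe}. Additive splittings in the stable motivic homotopy category $\SH(k)$ are known for arrangements of normal crossing type \cite{DDO} and for coordinate arrangements \cite{Ho}.

In this paper we remove the restrictions on the field, the coefficients and the arrangement. We compute the multiplication of the dual $D(X)=(\Sigma^\infty X_+)^\vee$ in $\SH(k)$. This gives the ring $\E^{*,*}(X)$ for every motivic ring spectrum $\E$, for example motivic or \'etale cohomology, algebraic $K$-theory and algebraic cobordism. The combinatorial formula is only the first term of the answer.

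The statement requires some notation. A \emph{chain} is a sequence $A_0\subsetneq\dots\subsetneq A_m$ in $\mc{A}^+$. It is a \emph{flag} if the dimension goes up by one at each step; $m=0$ is allowed. Let $K_A$ be the classifying space of the interval $[A,V]$ modulo the simplices which do not contain both $A$ and $V$. Its cells are the chains from $A$ to $V$. We set
$$
T_A=\Th(V/A),\qquad H_A=K_A\wedge T_A^\vee .
$$
If $A$ and $B$ are transversal, that is, $A\cap B\neq\emptyset$ and $c_{A\cap B}=c_A+c_B$, then intersection of chains gives a morphism $m_{A,B}\colon H_A\wedge H_B\to H_{A\cap B}$.

We choose a point $x_A$ in each $A\in\mc{A}^+$ and a vector $v$, in general position (see \ref{marking}). For a flag $\sigma=(A_0,\dots,A_i)$ the points $x_{A_1},\dots,x_{A_i}$ are a basis of $A_i/A_0$; let $\lambda_1,\dots,\lambda_i$ be the coordinates in this basis. A pair of flags $\sigma$ and $\tau=(B_0,\dots,B_j)$ is \emph{admissible} if $A_i$ and $B_j$ are transversal and $C=A_i\cap B_j$ is none of $A_1,\dots,A_i,B_1,\dots,B_j$. In this case write $v=b-a$ with $a$ parallel to $A_i$ and $b$ parallel to $B_j$, and put
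\begin{equation}\tag{$*$}\label{entries}
y_l=\begin{cases}\lambda_l(x_C)&\text{if $C\not\subset A_{l-1}$,}\\ \lambda_l(a)&\text{if $C\subset A_{l-1}$,}\end{cases}\qquad 1\le l\le i.
\end{equation}
In the second line $\lambda_l$ stands for its linear part. Define $y'_1,\dots,y'_j$ in the same way from $\tau$ and $b$. All these elements are units. Cutting $\sigma$ off the front of a chain and multiplying by the Milnor--Witt symbol $[y_1]\cdots[y_i]$ defines a morphism $\partial_{\sigma,y}\colon H_{A_0}\to H_{A_i}$ (see \ref{operators}). If $k$ is finite, we make the choices over $k(\eps)$ and take leading coefficients (see \ref{finite}).

\begin{thm*}
Let $k$ be any field.
\begin{itemize}
\item[(i)] There is an isomorphism $\bigoplus_{A\in\mc{A}^+}H_A\cong D(X)$ in $\SH(k)$.
\item[(ii)] On $H_A\wedge H_B$ the multiplication of $D(X)$ is
$$
\sum_{(\sigma,\tau)} m_{A_i,B_j}\circ(\partial_{\sigma,y}\wedge\partial_{\tau,y'}),
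$$
where the sum is over the admissible pairs with $A_0=A$, $B_0=B$.
\item[(iii)] In integral motivic cohomology, and in \'etale cohomology with coefficients $\mu_n^{\otimes *}$ for $n^{-1}\in k$, the product of chains $\alpha=(A_0,\dots,A_m=V)$ and $\beta=(B_0,\dots,B_{m'}=V)$ is
$$
\alpha\cdot\beta=\sum_{i,j}(-1)^{j(m-i)}\{y_1,\dots,y_i,y'_1,\dots,y'_j\}\cdot(\alpha_{\ge i}*\beta_{\ge j}).
$$
Here the sum is over the $i,j$ such that $(\alpha_{\le i},\beta_{\le j})$ is an admissible pair of flags, and $*$ is the shuffle product followed by intersection.
\end{itemize}
Parts {\rm(i)} and {\rm(ii)} also hold over every noetherian local ring with infinite residue field.
\end{thm*}

The term $i=j=0$ is the combinatorial formula. In \'etale cohomology the other terms vanish if $k^\times$ is $n$-divisible, which recovers the main theorem of \cite{C2}. Over every other field there is an arrangement for which no choice of decomposition removes them (Corollary \ref{sharp}). In Section \ref{sec6} we take up the comparison with \cite{DGM} that is left open in \cite{C2}.

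We resolve $X$ by Thom spaces in Section \ref{sec1} and split the resolution in Section \ref{sec2}. Both steps adapt \cite{C2}, and simplices spanned by generic points are familiar from \cite{ZZ,LS}. The main work is in Sections \ref{sec3} and \ref{sec4}. We move the diagonal by $\eps v$, so that only top-dimensional cells contribute to the product, identify each contribution with a symbol, and let $\eps$ tend to zero. The use of $v$ is modelled on the displacement rule of Fulton and Sturmfels \cite{FS}. Part (iii) is deduced in Section \ref{sec5}.

\section{Resolution of the complement}\label{sec1}

\subsection{}
Until the end of Section \ref{sec4}, $R$ is a noetherian local ring with residue field $\kappa$, and $V=\A^N_R$. An affine subspace $A$ is a translate of a direct summand $\dir{A}$ of $R^N$, and intersections are scheme-theoretic. With these conventions $\mc{A}$, $\mc{A}^+$ and $X$ are as in the Introduction. The dimensions of the members of $\mc{A}^+$, and hence the inclusions between them, are the same in every fibre over $\Spec R$. We regard $V/A$ as a free module whose origin is the image of $A$.

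\subsection{}
We work in the stable $\infty$-category $\SH(R)$ and omit $\Sigma^\infty$ from the notation. Quotients of schemes are formed in Zariski sheaves, with $Y/\emptyset=Y_+$ and $\Th(E)=E/(E-0)$. Thus a morphism $Y\to E$ without zeros on $Y'$ defines a pointed map $Y/Y'\to\Th(E)$. Zeros are always tested on field-valued points.

A finite simplicial or bisimplicial set can be realized with topological simplices, or with the algebraic simplices $\Delta^m=\{t_0+\dots+t_m=1\}\subset\A^{m+1}$. Since $\Delta^m$ is $\A^1$-contractible, the two realizations are naturally equivalent as motivic spaces \cite{MV}. We use the algebraic one for maps into Thom spaces and the topological one for maps between cell complexes.

\subsection{}\label{diagrams}
Let $Q$ be a finite poset with a largest element $\omega$. For a diagram $G\colon Q\to\SH(R)$ we put
$$
L(G)=\operatorname{cofib}\Bigl(\operatorname*{colim}_{q\neq\omega}G(q)\to G(\omega)\Bigr).
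$$
If $\mc{N}\subset Q$ is convex, $Z_{\mc{N}}$ denotes the covariant or contravariant diagram which is constant with value $Z$ on $\mc{N}$ and trivial elsewhere. The functor $L$ is left adjoint to $Z\mapsto Z_{\{\omega\}}$. Therefore a monotone map $\pi\colon Q'\to Q$ with $\pi^{-1}(\omega)=\{\omega'\}$ gives a natural transformation $L\pi^*\to L$.

Let $I$ be a covariant and $F$ a contravariant diagram of pointed sheaves, and let $T'$ be a Thom space. A \emph{pairing} is a compatible family of maps $I(q)\wedge F(q)\to T'$. Since $T'$ is invertible in $\SH(R)$, a pairing induces a morphism of diagrams $I\wedge T'^\vee\to F^\vee$. This construction is natural in $I$ and $F$ and compatible with external products.

\subsection{}
Let $P=\mc{A}^+\cup\{\emptyset\}$, ordered by inclusion. On $P$ we have the contravariant diagram $F$ and its dual $G$:
$$
F(A)=V/(V-A),\qquad G(A)=F(A)^\vee .
$$
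The inclusion $X\subset V$ defines a map $(X_+)_{\{V\}}\to F$. Dually we get $G\to D(X)_{\{V\}}$, that is, a morphism $L(G)\to D(X)$.

\begin{lemma}[cf.\ {\cite[Lemma 1.4]{C2}}]\label{resolution}
The morphism $L(G)\to D(X)$ is an isomorphism.
\end{lemma}

\begin{proof}
It suffices to show that $X_+\to F(V)\to\lim_{A\neq V}F(A)$ is a fibre sequence of Zariski sheaves of spectra, because the passage to $\SH(R)$ and the formation of duals are exact. We check this on stalks.

Let $Y$ be a local scheme. For $y\in V(Y)$ let $M(y)$ be the smallest member of $\mc{A}^+$ containing the image of the closed point. Then $y\in(V-A)(Y)$ if and only if $M(y)\not\subset A$. So the stalk of $F$ is the direct sum, over all $y$, of the diagrams $\mathbb{S}_{[M(y),V]}$, where $\mathbb{S}$ is the sphere spectrum. The limit of this summand over $P-\{V\}$ is the spectrum of maps from $\abs{[M(y),V)}$ to $\mathbb{S}$. If $M(y)\neq V$, this space is contractible and $y$ contributes nothing to the fibre. If $M(y)=V$, that is, if $y\in X(Y)$, the space is empty and $y$ contributes $\mathbb{S}$.
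\end{proof}

\section{Motivic decomposition}\label{sec2}

\subsection{}
For $A\in\mc{A}^+$ we define a covariant diagram on $P$ by
$$
I_A(B)=\abs{[A,B]}\big/\abs{(A,B]}\quad\text{if $A\subset B$,}\qquad I_A(B)=*\quad\text{otherwise.}
$$
The cells of $I_A(B)$ are the chains which start at $A$ and end inside $B$. We have $I_A(A)=S^0$, and all other values are contractible. Hence $I_A\to(S^0)_{\{A\}}$ is an equivalence. The diagram $I_A$ is built by attaching each chain freely at its last member, so its homotopy colimits can be computed strictly. In particular $L(I_A)=K_A$. Likewise $L(I_A\boxtimes I_B)=K_A\wedge K_B$ on $P\times P$.

\subsection{}\label{basepoints}
Suppose we are given points $x_A\in A(R)$ for all $A\in\mc{A}^+$, such that over $\kappa$ the point $x_A$ lies in no member $A'\subsetneq A$. Let $\sigma=(A_0,\dots,A_m)$ be a chain. Since $x_{A_l}\in A_l-A_{l-1}$, the points $x_{A_1},\dots,x_{A_m}$ are linearly independent in every fibre of $V/A_0$. Together with $A_0$ they span an affine subspace $\spn{\sigma}\subset A_m$ of dimension $\dim A_0+m$. It equals $A_m$ if and only if $\sigma$ is a flag. We define
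$$
f_\sigma\colon\Delta^m\times V\to V/A_0,\qquad f_\sigma(t,z)=t_0z+t_1x_{A_1}+\dots+t_mx_{A_m}.
$$
A linear combination of $x_{A_1},\dots,x_{A_m}$ whose coefficients add up to $1$ is not zero. Therefore
\begin{equation}\label{zeros}
f_\sigma(t,z)=0\ \Longrightarrow\ t_0\neq0,\quad z\in\spn{\sigma},\quad z\notin\{x_{A_1},\dots,x_{A_m}\}.
\end{equation}
The maps $f_\sigma$ with $A_0=A$ are compatible with the faces $t_l=0$, $l>0$. By \eqref{zeros} they define a pairing $I_A(B)\wedge F(B)\to T_A$, and so a morphism
$$
\theta_A\colon I_A\wedge T_A^\vee\to G .
$$

\begin{proposition}\label{decomposition}
The sum of the $\theta_A$ is an equivalence of diagrams. It induces an isomorphism $\bigoplus_{A\in\mc{A}^+}H_A\cong D(X)$.
\end{proposition}

\begin{proof}
At $\emptyset$ both sides vanish. At $B\in\mc{A}^+$ only the summand $A=B$ is non-zero, and there $\theta_B$ is dual to the projection $V/(V-B)\to T_B$. This is an $\A^1$-equivalence. Now apply $L$ and Lemma \ref{resolution}.
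\end{proof}

\subsection{}\label{slices}
For $C\in\mc{A}^+$ choose an affine subspace $W_C$ through $x_C$ which is complementary to $C$. The projection identifies $W_C/(W_C-x_C)$ with $T_C$. Since $W_C$ meets no member $C'\subsetneq C$, the inclusion $W_C\subset V$ defines a map $(T_C)_{\{C\}}\to F$. We denote its dual by
$$
\rho_C\colon G\to(T_C^\vee)_{\{C\}} .
$$
Using $I_C\simeq(S^0)_{\{C\}}$ we identify $L$ of the target with $H_C$.

\begin{lemma}\label{projection}
The morphism $L(\rho_C)$ is the projection of $D(X)$ onto the summand $H_C$.
\end{lemma}

\begin{proof}
The composite $\rho_C\theta_A$ comes from the pairing $I_A(C)\wedge T_C\to T_A$ given by the restrictions of the $f_\sigma$ to $z\in W_C$. For $A=C$ this is the identity. Let $A\neq C$. By \eqref{zeros}, a zero has $z\in W_C\cap A_m$, where $A_m\subset C$. This forces $A_m=C$, $m>0$ and $z=x_{A_m}$, which \eqref{zeros} excludes. So the pairing is trivial.
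\end{proof}

\section{Symbols and specialization}\label{sec3}

\subsection{}
Let $T=\A^1/\G_m$ and $S^i=\Delta^i/\partial\Delta^i$. We identify $S^i\wedge S^j$ with $S^{i+j}$ by the standard orientations. A unit $y$ defines a map
$$
[y]\colon S^1\to T,\qquad s\mapsto(1-s)y+s .
$$
Under $T\simeq S^1\wedge\G_m$ this is the suspension of the point $y\colon S^0\to\G_m$. Over a field it is therefore Morel's symbol $[y]\in K_1^{MW}$ \cite{Mo}.

\begin{lemma}\label{simplex}
Let $y_1,\dots,y_i$ be units of a noetherian ring of finite dimension, and let $E$ be a free module of finite rank. Then
$$
g_y(t,e)=(t_0y_1+t_1,\dots,t_0y_i+t_i,\ t_0e)
$$
defines a map $S^i\wedge\Th(E)\to T^{\wedge i}\wedge\Th(E)$, which is stably equal to $[y_1]\wedge\dots\wedge[y_i]\wedge\id$.
\end{lemma}

\begin{proof}
At a zero we have $t_l=-t_0y_l$ for $l\geq1$. As $\sum t_l=1$, all $t_l$ are non-zero and $e=0$. So the map is defined. We use induction on $i$, for all $E$ at once. The case $i=0$ is clear. For $i>0$ put $\bar y=(y_1,\dots,y_{i-1})$ and $\bar t=(t_1,\dots,t_{i-1})$.

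We first show that $g_{(\bar y,1)}$ is null. Consider the family
$$
\bigl((t_0+st_i)\bar y+\bar t,\ t_0+t_i,\ t_0e\bigr),\qquad s\in\A^1,
$$
which starts at $g_{(\bar y,1)}$. At a zero we have $t_i=-t_0$ and $t_l=-(1-s)t_0y_l$ for $0<l<i$. Hence $-(1-s)t_0(y_1+\dots+y_{i-1})=1$. It follows that $s\neq1$, that all $t_l$ are non-zero, and that $e=0$. So the family is a homotopy to the constant map.

Next put $y_i(s)=(1-s)y_i+s$, and consider the map
$$
\Phi(t,s,e)=\bigl(t_0\bar y+\bar t,\ t_0y_i(s)+t_i,\ t_0e\bigr)
$$
on $\Delta^i\times\Delta^1\times E$. At a zero we have $e=0$, $t_0\cdots t_{i-1}\neq0$ and $t_i=-t_0y_i(s)$. So $\Phi$ is trivial on all faces of the prism $\Delta^i\times\Delta^1$ of codimension two, and on all facets except $s=0$, $s=1$ and $t_i=0$. In the oriented boundary of the prism these three facets have the signs $(-1)^{i+1}$, $(-1)^i$ and $(-1)^i$. Therefore
$$
g_y=g_{(\bar y,1)}+\Phi|_{t_i=0}=\Phi|_{t_i=0}.
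$$
The last map is $\id\wedge[y_i]\wedge\id$ followed by the map $g_{\bar y}$ for the module $\A^1\times E$. The induction hypothesis finishes the proof.
\end{proof}

If $\sum y_l=1$, then $g_y$ has no zeros. So the lemma contains the Steinberg relation, for which see \cite{Dr}.

\subsection{}\label{rings}
Let $\mc{O}$ be the localization of $R[\eps]$ at the polynomials whose constant term is a unit. It is a local ring. Put $R'=\mc{O}[\eps^{-1}]$; for a field $R=k$ this is $k(\eps)$. If $u=\eps^mu_0$ with $u_0\in\mc{O}^\times$, we call $u_0(0)\in R^\times$ the \emph{leading coefficient} of $u$. The next lemma is a form of Deligne's tangential base point \cite{De}, and of the specialization map of Milnor--Witt $K$-theory \cite{Mo}.

\begin{lemma}\label{specialization}
For compact objects $Y,Z$ of $\SH(R)$ there are additive maps $\spe\colon[Y,Z]_{R'}\to[Y,Z]_R$ with the following properties.
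\begin{itemize}
\item[(i)] If $a$ is defined over $\mc{O}$, then $\spe(a)=a(0)$.
\item[(ii)] The maps $\spe$ preserve composition and smash products.
\item[(iii)] Let $g$ be defined over $\G_m$, and let $u=\eps^mu_0$ with $u_0\in\mc{O}^\times$. Then $\spe(g(u))=g(u_0(0))$. In particular $\spe[u]=[u_0(0)]$.
\end{itemize}
\end{lemma}

\begin{proof}
For a smooth $R$-scheme $U$ let $h(U)=[U_+\wedge Y,Z]$ be the group of morphisms $Y\to Z$ over $U$. Let $B$ be a smooth $R$-scheme, $\Omega\subset\A^1_B$ an open neighbourhood of the zero section, and $\Omega^*=\Omega\cap\G_{m,B}$. The map $h(B)=h(\A^1_B)\to h(\Omega)$ is split injective, also for all shifts of $Z$. So the Mayer--Vietoris sequence gives an exact sequence
$$
0\to h(B)\to h(\Omega)\oplus h(\G_{m,B})\to h(\Omega^*)\to0 .
$$
We define $\spe(a+g)=a(0)+g(1)\in h(B)$ for $a\in h(\Omega)$ and $g\in h(\G_{m,B})$. This is well defined, and compatible with shrinking $\Omega$ and with base change in $B$. For $B=\Spec R$ the colimits of $h(\Omega)$ and $h(\Omega^*)$ over all $\Omega$ are $[Y,Z]_{\mc{O}}$ and $[Y,Z]_{R'}$, by continuity of $\SH$ \cite[\S4.3]{CD}. This defines $\spe$, and (i) holds.

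Now take $B=\A^1_R$ with coordinate $s$. Since $h(B)=h(\Spec R)$, the restrictions of a class on $\Omega^*$ to $s=0$ and to $s=1$ have the same specialization. For the class $a(s\eps)\circ g(\eps)$ this gives
$$
\spe(a\circ g)=\spe(a(0)\circ g)=a(0)\circ g(1).
$$
The same argument applies to $g\circ a$ and to smash products. For products of two classes of the same type there is nothing to prove, so (ii) follows by bilinearity. For (iii) use the class $g(\eps^mu_0(s\eps))$.
\end{proof}

\subsection{}\label{operators}
Let $\sigma=(A_0,\dots,A_i)$ be a flag. The basis $x_{A_1},\dots,x_{A_i}$ of $A_i/A_0$ and a splitting of $V/A_0\to V/A_i$ give an isomorphism $T^{\wedge i}\wedge T_{A_i}\cong T_{A_0}$. Unipotent automorphisms are homotopic to the identity, so its class depends only on the images of the $x_{A_l}$ in the lines $A_l/A_{l-1}$. For units $y=(y_1,\dots,y_i)$ we define
$$
[\sigma;y]\colon S^i\wedge T_{A_i}\xr{[y_1]\wedge\dots\wedge[y_i]\wedge\id}T^{\wedge i}\wedge T_{A_i}\cong T_{A_0}.
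$$
Its transpose is a morphism $S^i\wedge T_{A_0}^\vee\to T_{A_i}^\vee$.

The points of $I_{A_0}(B)$ whose support contains $\sigma$ form an open subset. The support of such a point begins with $\sigma$, because $\sigma$ is a flag. We send a point with barycentric coordinates $(t_0,\dots,t_m)$ to the pair $(t_0,\dots,t_i)$, $(t_i,\dots,t_m)$, each rescaled to have sum $1$. This identifies the open subset with $(S^i-*)\times(I_{A_i}(B)-*)$. Collapsing its complement gives a map of diagrams
$$
\operatorname{cut}_\sigma\colon I_{A_0}\to S^i\wedge I_{A_i},
$$
and hence a map $K_{A_0}\to S^i\wedge K_{A_i}$. On cellular chains it sends $\alpha$ to $\alpha_{\ge i}$ if $\alpha_{\le i}=\sigma$, and to zero otherwise. No sign occurs, since the functions $\log(t_l/t_{l-1})$ are oriented coordinates on both sides. Finally we put
$$
\partial_{\sigma,y}\colon H_{A_0}\xr{\operatorname{cut}_\sigma}S^i\wedge K_{A_i}\wedge T_{A_0}^\vee\cong K_{A_i}\wedge S^i\wedge T_{A_0}^\vee\to H_{A_i},
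$$
where the last arrow is given by the transpose of $[\sigma;y]$. For $i=0$ this is the identity.

\section{The cup product}\label{sec4}

\subsection{}\label{marking}
For a chain $\sigma$ let $\sigma^\circ$ be the last member of the longest initial segment of $\sigma$ which is a flag. A \emph{marking} consists of points $x_A\in A(R)$ and a vector $v\in R^N$ such that the following conditions hold over $\kappa$.
\begin{enumerate}
\item[(M1)] Let $\sigma=(A_0,\dots,A_m)$ be a chain and $C\in\mc{A}^+$. If $C\notin\sigma$ and $C\not\subset\sigma^\circ$, then $x_C,x_{A_1},\dots,x_{A_m}$ are linearly independent in $V/A_0$. In particular $x_C\notin\spn{\sigma}$.
\item[(M2)] If $\sigma,\tau$ are chains with $\dir{\spn{\sigma}}+\dir{\spn{\tau}}\neq\kappa^N$, then $v\notin\dir{\spn{\sigma}}+\dir{\spn{\tau}}$.
\end{enumerate}
For $m=0$, condition (M1) gives the assumption of \ref{basepoints}.

\begin{lemma}\label{existence}
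If $\kappa$ is infinite, a marking exists.
\end{lemma}

\begin{proof}
We may work over $\kappa$ and lift. Each instance of (M1) is an open condition on the affine space $\prod_{A\in\mc{A}^+}A$, so it suffices to satisfy one instance at a time. Let $\sigma^\circ=A_r$. Choose $x_C\in C-A_r$, and $x_{A_l}\in A_l-A_{l-1}$ for $1\le l\le r$. For $l>r$ we have $\dim A_l/A_0\ge l+1$. So we can choose $x_{A_l}\in A_l$ independent of $x_C,x_{A_1},\dots,x_{A_{l-1}}$ in $V/A_0$. Once the points are fixed, (M2) excludes finitely many proper subspaces of $\kappa^N$.
\end{proof}

\subsection{}\label{units}
Fix a marking, and let $(\sigma,\tau)$ be an admissible pair with $C=A_i\cap B_j$. We check that the elements \eqref{entries} are well-defined units. Let $\sigma_l$ be the chain obtained by omitting $A_l$. The zero locus of $\lambda_l$ on $A_i$ is $\spn{\sigma_l}$, and $\sigma_l^\circ=A_{l-1}$.

If $C\not\subset A_{l-1}$, then $\lambda_l(x_C)$ is a unit by (M1). Suppose $C\subset A_{l-1}$. Then $\lambda_l$ vanishes on $C$, and $a$ is unique modulo $\dir{C}$, so $\lambda_l(a)$ is well defined. The space $\dir{\spn{\sigma_l}}+\dir{B_j}$ has dimension $N-1$. By (M2) it does not contain $v=b-a$ over $\kappa$, so $\lambda_l(a)$ is a unit. The same argument applies to the $y'_l$.

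\subsection{}\label{shuffle}
Let $\pi\colon P\times P\to P$ be the intersection map; note that $\pi^{-1}(V)=\{(V,V)\}$. Suppose that $A$ and $B$ are transversal, with intersection $C$. Then $(A,B)$ is a maximal element of $\pi^{-1}(C)$, because the codimensions of a larger pair add up to less than $c_C$. Hence $\pi$ induces a map of diagrams
\begin{equation}\label{intersect}
I_A\boxtimes I_B\to\pi^*I_C .
\end{equation}
Applying $L$ and $L\pi^*\to L$ we get $K_A\wedge K_B\to K_C$. Together with the isomorphism $V/C\cong V/A\times V/B$ this defines $m_{A,B}\colon H_A\wedge H_B\to H_C$.

\begin{thm}\label{product}
Let $R$ be a noetherian local ring, and fix a marking. Under the isomorphism of Proposition \ref{decomposition}, the multiplication of $D(X)$ is given on $H_A\wedge H_B$ by
$$
\sum_{(\sigma,\tau)} m_{A_i,B_j}\circ(\partial_{\sigma,y}\wedge\partial_{\tau,y'}),
$$
where the sum is over the admissible pairs with $A_0=A$ and $B_0=B$.
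\end{thm}

The proof occupies \ref{reduction}--\ref{conclusion}.

\subsection{}\label{reduction}
The diagonal of $V$ induces maps $F(A'\cap B')\to F(A')\wedge F(B')$, and dually a morphism $\delta\colon G\boxtimes G\to\pi^*G$. The diagonals of $V$ and $X$ are compatible. So $\delta$ is compatible with the multiplication of $D(X)$ under the map $G\to D(X)_{\{V\}}$. By the adjunction of \ref{diagrams}, the product on $H_A\wedge H_B$ is therefore $L(\delta\circ(\theta_A\boxtimes\theta_B))$ followed by $L\pi^*G\to LG$.

Fix $C\in\mc{A}^+$, and put $\mc{N}=\pi^{-1}(C)$ and $W=W_C$. By Lemma \ref{projection}, the component of the product in $H_C$ is obtained from
\begin{equation}\label{component}
\pi^*\rho_C\circ\delta\circ(\theta_A\boxtimes\theta_B)\colon(I_A\boxtimes I_B)\wedge(T_A\wedge T_B)^\vee\to(T_C^\vee)_{\mc{N}}
\end{equation}
by applying $L$ and $L\pi^*\to L$.

Let $K$ be the quotient of $\bigcup_{q\in\mc{N}}(I_A\boxtimes I_B)(q)$ whose cells are the products $\sigma\times\tau$ of chains $\sigma=(A=A_0,\dots,A_i)$ and $\tau=(B=B_0,\dots,B_j)$ with $A_i\cap B_j=C$; all other cells are collapsed. There is a tautological map $I_A\boxtimes I_B\to K_{\mc{N}}$. By construction, \eqref{component} is this map followed by the transpose of
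$$
\varphi\colon K\wedge T_C\to T_A\wedge T_B,\qquad(t,u,z)\mapsto\bigl(f_\sigma(t,z),f_\tau(u,z)\bigr),\quad z\in W.
$$
In particular \eqref{component} depends only on the class of $\varphi$ in $\SH(R)$, and it does so additively.

The cells of $K$ have dimension at most $c_A+c_B-c_C$. Equality holds exactly for pairs of flags with transversal ends. So an admissible cell has top dimension, and there is a map $q_{\sigma,\tau}\colon K\to S^i\wedge S^j$ which collapses all other cells.

\begin{proposition}\label{key}
In $\SH(R)$ we have
$$
\varphi=\sum_{(\sigma,\tau)}\bigl([\sigma;y]\wedge[\tau;y']\bigr)\circ(q_{\sigma,\tau}\wedge\id),
$$
where the sum is over the admissible cells of $K$. Here $S^i\wedge S^j\wedge T_C$ is identified with $(S^i\wedge T_{A_i})\wedge(S^j\wedge T_{B_j})$.
\end{proposition}

\begin{proof}
\emph{Step 1. The zeros of the displaced map.} Let $\sigma\times\tau$ be a cell of $K$, or a face of such a cell which retains the first members $A$ and $B$. Over the ring $\mc{O}$ of \ref{rings} we consider
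\begin{equation}\label{displaced}
(t,u,z)\mapsto\bigl(f_\sigma(t,z),\ f_\tau(u,z+\eps v)\bigr).
\end{equation}
By \eqref{zeros}, at a zero we have $t_0u_0\neq0$, and $z$ lies in
$$
Z_{\sigma,\tau}=\{z\in W_{\mc{O}}\ ;\ z\in\spn{\sigma},\ z+\eps v\in\spn{\tau}\}.
$$
The spaces $\spn{\sigma}$ and $\spn{\tau}$ are contained in two members of $\mc{A}^+$ with intersection $C$. So the linear part of $W\to V/\spn{\sigma}\times V/\spn{\tau}$ is injective in every fibre, and this map is a closed immersion. Hence $Z_{\sigma,\tau}\to\Spec\mc{O}$ is a closed immersion. Over $\eps=0$ the scheme $Z_{\sigma,\tau}$ is contained in $W\cap C=x_C$.

Call $\sigma\times\tau$ \emph{special} if $C$ occurs in $\sigma$ or $\tau$ in a position other than the first. If $\sigma\times\tau$ is not special, we claim:
\begin{itemize}
\item[(a)] If $C\not\subset\sigma^\circ$ or $C\not\subset\tau^\circ$, then $Z_{\sigma,\tau}=\emptyset$.
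\item[(b)] If $C\subset\sigma^\circ\cap\tau^\circ$ and $(\sigma,\tau)$ is not admissible, then $Z_{\sigma,\tau}$ has no point with $\eps\neq0$.
\end{itemize}
In case (a), condition (M1) shows that $Z_{\sigma,\tau}$ misses the closed point of $\Spec\mc{O}$, so it is empty. In case (b) we have $\spn{\sigma}\cap\spn{\tau}=C$ in every fibre. Thus $\dir{\spn{\sigma}}+\dir{\spn{\tau}}$ is a direct summand of $R^N$ of rank $\dim\spn{\sigma}+\dim\spn{\tau}-\dim C$. This rank is $N$ only if $\sigma$ and $\tau$ are flags with transversal ends, which is not the case. By (M2) the summand does not contain $v$ in any fibre. But it contains $\eps v$ at every point of $Z_{\sigma,\tau}$. This proves (b).

\emph{Step 2. A deformation of $\varphi$.} Let $Z\subset W_{\mc{O}}$ be the union of the section $x_C$ and all the $Z_{\sigma,\tau}$. It is finite over $\mc{O}$. We define
$$
\varphi_\eps\colon K\wedge W/(W-Z)\to T_A\wedge T_B
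$$
over $\mc{O}$ to be trivial on the special cells, and by \eqref{displaced} on the other cells.

We have to check compatibility with faces. There are no zeros on the faces $t_0=0$ and $u_0=0$. Consider a non-special face which is collapsed in $K$. One of its two chains ends in a member not containing $C$, so (a) applies. Finally consider a non-special face $\sigma'\times\tau'$ of a special cell, say of one in which $C$ occurs in the first chain. Then $A\subsetneq C$, $C\notin\sigma'$, and $\sigma'\cup\{C\}$ is a chain. Since a flag cannot be refined, $C\not\subset\sigma'^\circ$, and (a) applies again. So $\varphi_\eps$ is well defined.

Let $\overline{W}$ be the projective closure of $W$ and $W_\infty$ the hyperplane at infinity. The map $\overline{W}/W_\infty\to W/(W-x_C)=T_C$ is an $\A^1$-equivalence \cite{MV}. As $Z$ is closed in $\overline{W}$, we obtain a morphism
$$
\gamma\colon T_C\simeq\overline{W}/W_\infty\to\overline{W}/(\overline{W}-Z)=W/(W-Z)
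$$
over $\mc{O}$. If $z_0\subset Z$ is a section, then the composite of $\gamma$ with the map to $W/(W-z_0)$ is the isomorphism given by translation. To see this, move $x_C$ to $z_0$ along a line.

Over $\eps=0$ we have $Z=x_C$ as a set, and $\gamma=\id$. Moreover $\varphi$ is trivial on the special cells, by the last assertion of \eqref{zeros}. So $\varphi_\eps\circ(\id\wedge\gamma)$ restricts to $\varphi$ at $\eps=0$, and Lemma \ref{specialization}(i) gives
\begin{equation}\label{limit}
\varphi=\spe\bigl(\varphi_\eps\circ(\id\wedge\gamma)\bigr).
\end{equation}

\emph{Step 3. Computation over $R'$.} By (a) and (b), over $R'$ the map $\varphi_\eps$ is trivial on every cell which is not admissible. It therefore factors through the wedge of the spheres given by the admissible cells, and it is the sum of its restrictions to these spheres.

Let $(\sigma,\tau)$ be admissible. Write $v=b-a$ as in the Introduction, with $a\in\dir{W}$; this is possible since $a$ can be changed by $\dir{C}$. Then $Z_{\sigma,\tau}$ is the section $z_0=x_C+\eps a$, and $z_0+\eps v=x_C+\eps b$. We use $e=z\in V/A_i$ and $e'=z+\eps v\in V/B_j$ as coordinates on $W$. They are centred at $z_0$. Split $V/A=\A^i\times V/A_i$ and $V/B=\A^j\times V/B_j$ as in \ref{operators}. Then \eqref{displaced} reads
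\begin{align*}
f_\sigma&=\bigl(t_0(y(\eps)+\ell(e,e'))+(t_1,\dots,t_i),\ t_0e\bigr),\\
f_\tau&=\bigl(u_0(y'(\eps)+\ell'(e,e'))+(u_1,\dots,u_j),\ u_0e'\bigr).
\end{align*}
Here $\ell,\ell'$ are linear, $y_l(\eps)=\lambda_l(x_C+\eps a)$, and $y'(\eps)$ is the vector of coordinates of $x_C+\eps b$ with respect to $\tau$. By \ref{units}, either $y_l(\eps)$ is a unit of $\mc{O}$ with constant term $y_l$, or $y_l(\eps)=\eps y_l$. So $y_l(\eps)$ is a unit of $R'$ with leading coefficient $y_l$. The same holds for $y'_l(\eps)$.

Replace $\ell,\ell'$ by $s\ell,s\ell'$ with $s\in\A^1$. At a zero we have $t_0u_0\neq0$, hence $e=0$ and $e'=0$. So the zero locus does not depend on $s$, and we get a homotopy to $g_{y(\eps)}\wedge g_{y'(\eps)}$. By Lemma \ref{simplex}, the contribution of the cell to $\varphi_\eps\circ(\id\wedge\gamma)$ is
$$
\bigl([\sigma;y(\eps)]\wedge[\tau;y'(\eps)]\bigr)\circ(q_{\sigma,\tau}\wedge\id).
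$$
The proposition now follows from \eqref{limit} and Lemma \ref{specialization}.
\end{proof}

\subsection{}\label{conclusion}
We finish the proof of Theorem \ref{product}. For an admissible cell $\sigma\times\tau$ of $K$, the map $I_A\boxtimes I_B\to K_{\mc{N}}\to(S^i\wedge S^j)_{\mc{N}}$ given by $q_{\sigma,\tau}$ is equal to the composite
\begin{multline*}
I_A\boxtimes I_B\xr{\operatorname{cut}_\sigma\boxtimes\operatorname{cut}_\tau}(S^i\wedge I_{A_i})\boxtimes(S^j\wedge I_{B_j})\\
\xr{\eqref{intersect}}S^i\wedge S^j\wedge\pi^*I_C\to(S^i\wedge S^j)_{\mc{N}} .
\end{multline*}
Indeed, at $(A_i,B_j)$ both maps are the collapse onto $\sigma\times\tau$. At all other elements both are trivial, because $(A_i,B_j)$ is maximal in $\mc{N}$. Applying $L$ and $L\pi^*\to L$, we get the two cut maps followed by $K_{A_i}\wedge K_{B_j}\to K_C$. So the term $(\sigma,\tau)$ of Proposition \ref{key} contributes $m_{A_i,B_j}\circ(\partial_{\sigma,y}\wedge\partial_{\tau,y'})$ to the component in $H_C$. Summing over all $C$ gives the theorem. \qed

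\subsection{}\label{finite}
Let $k$ be a finite field. By Lemma \ref{existence} there is a marking over $k(\eps)$, so Proposition \ref{decomposition} and Theorem \ref{product} hold over $k(\eps)$. The objects $H_A$ and $D(X)$ are compact and defined over $k$. The morphisms $m_{A,B}$, the cut maps and the multiplication of $D(X)$ are also defined over $k$.

We apply Lemma \ref{specialization} with $R=k$. It turns the isomorphism $\bigoplus H_A\cong D(X)$ into an isomorphism over $k$, and it preserves the formula of Theorem \ref{product}. By Lemma \ref{specialization}(iii), the specialization of $\partial_{\sigma,y}$ is again an operator as in \ref{operators}. It is obtained by replacing each $y_l$, and each generator $x_{A_l}$ of $(A_l/A_{l-1})\otimes k(\eps)$, by its leading coefficient.

This completes the proof of parts (i) and (ii) of the Theorem in the Introduction.

\begin{remark}
Over a base which is not local, part (i) can fail. If $\mc{A}=\{A\}$ and $V/A$ has a non-zero Euler class, then the cohomology of the base does not inject into that of $X$. Over a local ring with finite residue field which is not a field, we prove the formula only when a marking exists.
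\end{remark}

\section{Motivic and \'etale cohomology}\label{sec5}

\subsection{}
Let $k$ be a field. The proof of Lemma \ref{resolution} shows that $X_+$ is a finite limit of invertible objects, so it is dualizable. Thus for every ring spectrum $\E$ in $\SH(k)$ the ring $\E^{*,*}(X)$ is the bigraded homotopy ring of $\E\wedge D(X)$, and it is described by Theorem \ref{product}.

Let $\Lambda(q)$ denote either the motivic complex $\Z(q)$, or the \'etale sheaf $\mu_n^{\otimes q}$ with $n^{-1}\in k$. Both theories are represented by oriented ring spectra which are algebras over $H\Z$. We write $\{y\}\in H^1(k,\Lambda(1))$ for the image of $[y]$. With the appropriate sign of the orientation, this is the element $y\in k^\times$, respectively its Kummer class. We put $\{y_1,\dots,y_i\}=\{y_1\}\cdots\{y_i\}$. Let $C_A$ be the reduced cellular chain complex of $K_A$, placed in degrees $\le0$. It has the chains from $A$ to $V$ as a basis.

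\begin{corollary}\label{chains}
There are isomorphisms
$$
R\Gamma(X,\Lambda(q))\cong\bigoplus_{A\in\mc{A}^+}R\Gamma(k,\Lambda(q-c_A))[-2c_A]\otimes C_A ,
$$
under which the cup product is the bilinear extension of
$$
\alpha\cdot\beta=\sum_{i,j}(-1)^{j(m-i)}\{y_1,\dots,y_i,y'_1,\dots,y'_j\}\cdot(\alpha_{\ge i}*\beta_{\ge j}).
$$
The notation is that of part {\rm(iii)} of the Theorem in the Introduction.
\end{corollary}

In this formula each admissible pair contributes a morphism of complexes $C_A\otimes C_B\to C_{A_i\cap B_j}[i+j]$, multiplied by a class in $H^{i+j}(k,\Lambda(i+j))$. So it also makes sense when the homology of the $K_A$ has torsion.

\begin{proof}
The orientation identifies $\E\wedge T_A^\vee$ with $\E(-c_A)[-2c_A]$, compatibly with all linear isomorphisms and with direct sums. This gives the decomposition. By \ref{operators}, the morphism $\partial_{\sigma,y}$ sends $\alpha$ to $\{y_1,\dots,y_i\}\cdot\alpha_{\ge i}$ if $\alpha_{\le i}=\sigma$, and to zero otherwise. By the Eilenberg--Zilber theorem, $m_{A_i,B_j}$ induces $*$. The sign arises from moving $\{y'_1,\dots,y'_j\}$ past $\alpha_{\ge i}$.
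\end{proof}

For example, let $V=\A^1$ with coordinate $x$, let $\mc{A}=\{0\}$, and take $x_V=1$. The chain $\alpha=(0,V)$ is the class $\{x\}$. The admissible pairs occur for $(i,j)=(1,0)$ and $(0,1)$, and the formula gives Milnor's relation $\alpha^2=\{-v\}\alpha-\{v\}\alpha=\{-1\}\alpha$.

\begin{corollary}\label{sharp}
Let $k$ be a field and $n^{-1}\in k$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] Every element of $k^\times$ is an $n$-th power.
\item[(ii)] For every arrangement over $k$, the bigraded algebra $H^*(X,\mu_n^{\otimes*})$ over $H^*(k,\mu_n^{\otimes*})$ is isomorphic to the algebra defined by the term $i=j=0$ of Corollary \ref{chains} alone.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) holds, all symbols of positive length vanish. Conversely assume (ii). Let $c\in k-\{0,1\}$ and $X=\A^1-\{0,1,c\}$. No two of the three points are transversal. So $H^1(X,\mu_n)=H^1(k,\mu_n)\oplus M$, where all products of two elements of $M$ vanish. Hence $M$ contains classes $\{u_0x\}$, $\{u_1(x-1)\}$ and $\{u_c(x-c)\}$ with $u_0,u_1,u_c\in k^\times$. The residue of $\{u_0x,u_1(x-1)\}$ at $1$ is $\pm\{u_0\}$. The residue of $\{u_0x,u_c(x-c)\}$ at $c$ is $\pm\{u_0c\}$. Both vanish, so $c$ is an $n$-th power.
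\end{proof}

\section{Comparison with earlier decompositions}\label{sec6}

\subsection{}
In this section $k$ is algebraically closed, $\Lambda=\Z/n$ and $n^{-1}\in k$. We give $\mc{A}^+$ the topology in which the open sets are the subsets closed under passing to larger members. A sheaf $\mc{F}$ of $\Lambda$-modules on $\mc{A}^+$ is then a covariant diagram. Let $p\colon V\to\mc{A}^+$ send a point to the smallest member containing it, and put $A^\circ=p^{-1}(A)$. We have $\Ext^*(\Lambda_{\{A\}},\mc{F})=H^*_{\{A\}}([A,V],\mc{F})$.

By a \emph{sheaf-theoretic decomposition} we mean an isomorphism of $\delta$-functors
\begin{equation}\label{sheafdec}
\bigoplus_{A\in\mc{A}^+}H^{*-2\dim A}_{\{A\}}([A,V],\mc{F})(-\dim A)\xr{\ \cong\ }H^*_c(V,p^*\mc{F}).
\end{equation}
It is \emph{normalized} if for each $A$ the identity of $\Lambda_{\{A\}}$ is sent to the class of trace one in $H_c^{2\dim A}(A^\circ,\Lambda(\dim A))$. For $\mc{F}=\Lambda_{\{V\}}$ the right hand side is $H_c^*(X,\Lambda)$. So Poincar\'e duality turns \eqref{sheafdec} into a decomposition of $H^*(X,\Lambda)$.

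In \cite{C2} the following property of a decomposition is singled out.
\begin{itemize}
\item[(P)] Let $V'\subset V$ be an affine subspace which meets $X$. The summand for $M\in\mc{A}^+$ restricts to zero on $X\cap V'$ unless $M$ and $V'$ are transversal.
\end{itemize}

\begin{thm}\label{comparison}
There is exactly one normalized sheaf-theoretic decomposition, and every other one differs from it by a unit of $\Lambda$ on each summand. The induced decomposition of $H^*(X,\Lambda)$ is that of Corollary \ref{chains}. It satisfies {\rm(P)}, and its cup product is given by the combinatorial formula.
\end{thm}

\begin{proof}
\emph{Uniqueness.} The $\delta$-functor $\Ext^*(\Lambda_{\{A\}},-)$ is universal. So by Yoneda's lemma the restriction of \eqref{sheafdec} to the summand for $A$ is determined by an element of $H_c^{2\dim A}(A^\circ,\Lambda(\dim A))$. Since $A^\circ$ is irreducible, the trace identifies this group with $\Lambda$. The element is a unit because \eqref{sheafdec} is injective.

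\emph{Existence.} The \'etale realization of $G$ is the diagram $G_\Lambda(A)=R\Gamma_A(V,\Lambda)$. By Proposition \ref{decomposition},
\begin{equation}\label{split}
G_\Lambda\cong\bigoplus_{A\in\mc{A}^+}\Lambda_{\{A\}}(-c_A)[-2c_A].
\end{equation}
We claim that there is a natural isomorphism
\begin{equation}\label{represent}
R\Gamma_c(V,p^*\mc{F})\cong R\Hom(G_\Lambda,\mc{F})(-N)[-2N].
\end{equation}
Let $\mc{F}$ be the direct image of a module $M$ on the point $A$. Then the left hand side is $R\Gamma_c(A,M)$, and the right hand side is $R\Hom(R\Gamma_A(V,\Lambda),M)(-N)[-2N]$. Poincar\'e duality identifies the two, naturally in $A$ and $M$. Every sheaf has a functorial finite resolution by sums of such direct images \cite[Lemma 5.7]{C2}, and the claim follows.

Together, \eqref{split} and \eqref{represent} give a sheaf-theoretic decomposition. It is normalized because $\theta_A$ is the Thom isomorphism at $A$. We have $R\Hom(G_\Lambda,\Lambda_{\{V\}})=R\Hom(LG_\Lambda,\Lambda)$. So its value on $\Lambda_{\{V\}}$ is Poincar\'e dual to the decomposition of Corollary \ref{chains}. As $k$ is algebraically closed, only the term $i=j=0$ of the product survives.

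\emph{Property} (P). We omit Tate twists. Let $\phi(A)=A\cap V'$, and let $G'_\Lambda$ be the diagram of the induced arrangement in $V'$. Restriction to $X\cap V'$ is induced by a morphism $G_\Lambda\to\phi^*G'_\Lambda$. Let $M'$ be a member of the induced arrangement, of codimension $c'$ in $V'$. Put $\mc{N}=\phi^{-1}(M')$ and $d=c_M-c'$. Under \eqref{split}, the component for $(M,M')$ is a morphism
$$
I_M\wedge\Lambda[-2c_M]\to\Lambda_{\mc{N}}[-2c'] .
$$
This is a class in $\tilde H^{2d}(K',\Lambda)$, where $K'$ is the complex whose cells are the chains starting at $M$ and ending in $\mc{N}$. Every member of $\mc{N}$ has codimension at least $c'$, so $\dim K'\le d$. Thus the class vanishes unless $d=0$ and $M\in\mc{N}$. In that case $M$ and $V'$ are transversal.
\end{proof}

\subsection{}
The passage from Theorem \ref{comparison} to \cite{DGM} rests on one property of the construction in \cite[\S1]{DGM}, which we take as given and do not verify again. Namely, the decomposition of \cite[Exemple 1.14]{DGM}, recalled in \cite[5.5]{C2}, is the value at $\Lambda_{\{V\}}$ of a normalized sheaf-theoretic decomposition.

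Granting this, Theorem \ref{comparison} shows that the decomposition of \cite{DGM} satisfies (P). By \cite[5.4]{C2} it then agrees with the decomposition of \cite{C2}, which answers the question left open there. Moreover, the cup product formula conjectured in \cite[Remarque 4.3]{DGM} is identified with the combinatorial formula in \cite[5.12]{C2}. So it holds for the original decomposition of Deligne, Goresky and MacPherson.

\end{document}
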